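# Solving a coordination game in a complex environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dall'Ara (2026) describes the equilibria of a network beauty contest with Brownian uncertainty by a fixed-point condition, whose unknown is the pattern of leaders and followers. I solve this condition. If no player puts total weight above one on her opponents, then the equilibrium set is the range of an explicit map built from Bonacich centralities, and it is connected. The bound of one is exact: above it, the set can be disconnected and finding the greatest equilibrium is NP-hard. I also prove a conformity result for arbitrary networks, and extend the decentralization result from two divisions to any number.

## 1 Introduction

Firms that adopt related technologies want their results to fit together, and a bolder choice has a less predictable result. Each firm then has a reason to stay near the others, because similar choices bring similar surprises. Which firms lead, and which follow? When is there only one answer?

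Dall'Ara (2026) models this problem as a network beauty contest in which a Brownian path maps policies to outcomes. His main result, Proposition 2, expresses equilibrium outcomes through a matrix that records who follows whom. The matrix depends on the equilibrium, so, as he points out, the result is a fixed-point condition. It tests a candidate profile, but does not produce the equilibria or say how many there are.

This paper solves the condition and finds the limit of such a solution. Let $\gamma$ be the largest total weight that a player puts on her opponents.

For $\gamma<1$, Theorem 1 gives a formula in the primitives for the whole equilibrium set. It holds in every directed, weighted network and covers profiles in which some players keep the status quo. A limit of the formula covers $\gamma=1$. The formula implies that the equilibrium set is contractible. It also yields an algorithm and, in symmetric networks, a necessary and sufficient condition for uniqueness.

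One would like the same solution under the usual weaker assumption that the network has spectral radius below one. Theorem 2 rules this out. It identifies exactly the networks whose equilibrium set is always connected. It also shows that the greatest equilibrium is NP-hard to find once $\gamma$ may exceed one by any fixed amount, even in symmetric networks.

Two applications follow. Dall'Ara proves that complexity brings expected outcomes together for two players and in uniform networks. Proposition 1 bounds the spread of outcomes in every network with $\gamma\le 1/2$, and this constant is optimal. He also proves that two independent divisions can maximize their joint profit if complexity is high. Proposition 2 gives an explicit threshold for any number of divisions.

**Related literature.** The Brownian model of complexity is due to Callander (2011). Without complexity, equilibrium actions are Bonacich centralities (Ballester, Calvó-Armengol, and Zenou, 2006). Extremal equilibria exist by the lattice arguments of Vives (1990) and Milgrom and Roberts (1990).

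The closest work besides Dall'Ara's is Immorlica, Kranton, Manea, and Stoddard (2017). Their status game has the same kind of kinks as the game below, without the linear interaction. They find its highest equilibrium by decomposing the network into cohesive classes. I borrow this idea of removing players one at a time, which also underlies Seidman (1983) and Morris (2000). Here the linear interaction ties all classes together, so they cannot be solved in sequence. The contraction argument that handles this follows Shapley (1953). The link between nonexpansive maps and retracts goes back to Bruck (1973).

Etessami, Papadimitriou, Rubinstein, and Yannakakis (2019) and Dang, Qi, and Ye (2020) prove hardness results for extremal equilibria and uniqueness in general monotone problems. Theorem 2 obtains hardness within this quadratic model, using the double-rail simulation of negation from monotone circuits. The cut conditions in Section 5 are standard in total-variation minimization (Chambolle and Darbon, 2009).

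## 2 Model

The model is that of Dall'Ara (2026). Player $i\in I=\{1,\dots,n\}$ chooses a policy $p_i\ge p_0$ and obtains the outcome $x_i=X(p_i)$. The function $X$ is an unobserved Brownian path with drift $\mu<0$, variance parameter $\sigma^2$, and $X(p_0)=X_0$. Utility is
$$u_i(x)=-\Big(d_i+\sum_j g_{ij}x_j-x_i\Big)^2,\qquad g_{ij}\ge0,\quad g_{ii}=0 .$$
Complexity is $k=\sigma^2/(2|\mu|)$. Equilibrium means pure Nash equilibrium, and $\mathcal E$ is the set of equilibria.

Write $g_i(S)=\sum_{j\in S}g_{ij}$, $g(S,T)=\sum_{i\in S}g_i(T)$, $\gamma_i=g_i(I)$, and $\gamma=\max_i\gamma_i$. I assume that the spectral radius of $G=(g_{ij})$ satisfies $\rho(G)<1$, so that $M=(\mathbf I-G)^{-1}$ is nonnegative. Inequalities, extrema, and positive parts of vectors are taken entry by entry.

**Analysis.** I measure a policy by its *exploration* $y_i=|\mu|(p_i-p_0)\ge0$. Then $E(x_i)=X_0-y_i$ and $\operatorname{Cov}(x_i,x_j)=2k\min\{y_i,y_j\}$. Let $b_i=(1-\gamma_i)X_0-d_i-k$, so that any vector $b$ arises from some $d$. Up to terms that player $i$ does not control, half of her expected utility is
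$$\big(b_i+(Gy)_i\big)y_i-\tfrac12y_i^2+2k\sum_jg_{ij}\min\{y_i,y_j\}.\tag{1}$$
This is strictly concave in $y_i$, so she has a unique best response $B_i(y)$.

**Lemma 1.** *We have $y_i\ge B_i(y)$ if and only if*
$$y_i\ge b_i+(Gy)_i+2k\,g_i(\{j:y_j>y_i\}),\tag{2}$$
*and $y_i\le B_i(y)$ if and only if $y_i=0$ or*
$$y_i\le b_i+(Gy)_i+2k\,g_i(\{j:y_j\ge y_i\}).\tag{3}$$
*The map $B$ is nondecreasing, and is continuous in $y$ and the parameters. For $t\ge0$ and $S\subseteq I$, $B_i(y+t1_S)\le B_i(y)+\max\{1,g_i(S)\}\,t$.*

Call $y\ge 0$ a *subequilibrium* if $y\le B(y)$, and a *superequilibrium* if $y\ge B(y)$. The next lemma is standard.

**Lemma 2.** *For every $w\ge0$ there are a greatest subequilibrium $D(w)\le w$ and a least superequilibrium $U(w)\ge w$. If $w$ is a subequilibrium, then $U(w)\in\mathcal E$. The least equilibrium is $\underline y=U(0)$, and the greatest equilibrium $\overline y$ is the greatest of all subequilibria.*

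A *followership* for $y$ is a matrix with entries $f_{ij}\in[0,1]$ such that $f_{ij}=1$ if $y_i<y_j$ and $f_{ij}=0$ if $y_i>y_j$. Put $v_i=\sum_jg_{ij}f_{ij}$. By Lemma 1, $y$ is an equilibrium if and only if some followership for $y$ satisfies
$$y=(b+Gy+2kv)_+ .\tag{4}$$
For interior $y$, this is Dall'Ara's Proposition 2.

**Remark 1.** Two statements in that paper need correction.

- At the boundary, its condition reads $y=(M(b+2kv))_+$, which differs from (4). With $g_{12}=g_{21}=1/2$, $k=1$, and $b=(-10,1)$, it accepts $y=0$, although player 2 gains by exploring.
- Invertibility of $\mathbf I-G$ does not ensure existence. With $g_{12}=g_{21}=2$ and $b=(1,1)$, no $y\ge0$ satisfies (2) for both players.

## 3 Two players

The two-player equilibria, which Dall'Ara computes, suggest the general formula. Let $g_{12}=g_{21}=g<1$ and $0<b_1\le b_2$. Guess that player 1 follows player 2. The two players then use the linear rules
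$$y_1=e_1+gy_2,\qquad y_2=e_2+gy_1,\qquad\text{where } e_1=b_1+2kg,\quad e_2=b_2 .$$
If $e_1\le e_2$, the solution agrees with the guess and is the only equilibrium.

If $e_1>e_2$, the follower overtakes the leader, and there are two natural repairs. The leader can adopt the follower's rule, so that both explore $e_1/(1-g)$. Or the follower can adopt the leader's rule, so that both explore $e_2/(1-g)$. These profiles are the two ends of the segment of equilibria.

In a general network, I show that repairing *any* guess in these two ways bounds all equilibria, and that the best guesses make the bounds exact.

## 4 Equilibrium characterization

A *ranking* is a linear order $\prec$ on $I$. It defines $v^\prec_j=g_j(\{l:l\succ j\})$. Given $w\ge0$, a ranking, and a set $J\subseteq I$ of *anchored* players, define the *rules*
$$r_j(y)=\begin{cases}w_j,& j\in J,\\ b_j+(Gy)_j+2kv_j^\prec,& j\in I\setminus J,\end{cases}\qquad r_0(y)=0 .$$
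Rule $0$ keeps the status quo.

An *assignment* $\tau:I\to I\cup\{0\}$ gives each player a rule. It is *downward* if, for every $i$, either $\tau(i)=0$ or $\tau(i)\preceq i$. It is *upward* if $\tau(i)\in I$ and $\tau(i)\succeq i$ for every $i$. For $\gamma<1$, the linear system $c_i=r_{\tau(i)}(c)$ has the unique solution
$$c^{\prec,J,\tau}(w)=(\mathbf I-G_\tau)^{-1}\big(r_{\tau(i)}(0)\big)_{i\in I}.$$
Here row $i$ of $G_\tau$ is row $\tau(i)$ of $G$ if $\tau(i)\in I\setminus J$, and is zero otherwise. So $c^{\prec,J,\tau}(w)$ is a vector of weighted Bonacich centralities in a rewired network.

**Theorem 1.** *Let $\gamma<1$.*

*(a) The equilibrium set is $\mathcal E=\{U(D(w)):w\ge0\}$, where*
$$D(w)=\min_{\prec,J}\ \max_{\tau\text{ downward}}c^{\prec,J,\tau}(w),\qquad U(w)=\max_{\prec,J}\ \min_{\tau\text{ upward}}c^{\prec,J,\tau}(w).$$
*Each extremum is attained in all entries by a single choice. The extremal equilibria are*
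$$\overline y=\min_\prec\ \max_{\tau\text{ downward}}c^{\prec,\emptyset,\tau},\qquad \underline y=\max_{\prec,J}\ \min_{\tau\text{ upward}}c^{\prec,J,\tau}(0).$$

*(b) The set $\mathcal E$ is contractible. The equilibria $\underline y$ and $\overline y$ are continuous and piecewise affine in $(d,k)$.*

*(c) For rational data, $D(w)$, $U(w)$, $\underline y$, and $\overline y$ can be computed exactly in time polynomial in the input length and $1/(1-\gamma)$.*

No unknown profile or followership appears on the right-hand sides. The condition $\gamma<1$ says that each target is a weighted average of the opponents' outcomes and a fixed point of reference, with positive weight on the latter.

**Remark 2.** Let $\gamma=1$. Then $D(w)$ and $U(w)$ are the limits, as $\lambda\uparrow1$, of the formulas in (a) with $(G,k,b)$ replaced by $(\lambda G,\ k/\lambda,\ b+(1-\lambda)Gw)$.

Call a ranking *consistent* if the unique solution of $y=(b+Gy+2kv^\prec)_+$ is nondecreasing along $\prec$.

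**Corollary 1.** *Let $\gamma<1$. If a consistent ranking exists, then the equilibrium is unique. The converse holds if $G$ is symmetric. In any network with $\gamma<1$, an equilibrium in which no two linked players share a policy is the only equilibrium.*

In a uniform network, the formula reduces to running maxima and minima.

**Corollary 2.** *Let $g_{ij}=g<1/(n-1)$ for all $i\ne j$, and let $d_1\ge\dots\ge d_n$. Put*
$$e_j=b_j+2kg(n-j),\qquad \overline e_i=\max_{j\le i}e_j,\qquad \underline e_i=\min_{j\ge i}e_j ,$$
*and suppose $M\underline e\ge0$. Then $\overline y=M\overline e$ and $\underline y=M\underline e$. The equilibrium is unique if and only if $d_j-d_{j+1}\ge2kg$ for all $j<n$.*

The next result shows that the bound on total weights cannot be relaxed. Components refer to the directed graph with a link from $i$ to $j$ when $g_{ij}>0$.

**Theorem 2.** *(a) The set $\mathcal E$ is connected for all $d$ and all $k>0$ if and only if every player puts total weight at most one on her own strongly connected component.*

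*(b) Fix $\epsilon>0$, and consider games with $\rho(G)<1$ and $\gamma\le1+\epsilon$. It is NP-hard to decide whether there is more than one equilibrium. It is NP-hard to decide whether $\overline y_i\ge t$, for given $i$ and $t$, even if $G$ is symmetric.*

Under Theorem 1, a single ranking gives a short proof of any true upper bound on $\overline y$. Above the threshold, no characterization can supply such proofs unless NP $=$ coNP.

**Remark 3.** I do not remove the dependence on $1/(1-\gamma)$ from Theorem 1(c). Doing so would solve the simple stochastic games of Condon (1992) in polynomial time, as the appendix shows.

I now turn to conformity. The *spread* of a profile is $\max_iy_i-\min_iy_i$, the largest gap between two expected outcomes. For symmetric $G$, Dall'Ara shows that the game has the strictly concave potential
$$V(y)=b\cdot y-\tfrac12y^\top(\mathbf I-G)y+k\sum_{i,j}g_{ij}\min\{y_i,y_j\}.$$

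**Proposition 1.** *Let $\gamma\le1/2$, $k\ge0$, and $k'=k+\Delta$ with $\Delta>0$. For every equilibrium $y$ at complexity $k$, some equilibrium $y'$ at complexity $k'$ satisfies*
$$\big(\min_jy_j-\Delta\big)_+\le y'_i\le\big(\max_jy_j-\Delta\big)_+\quad\text{for all }i,\tag{5}$$
*and so has a weakly smaller spread. If $G$ is symmetric, then (5) holds for the potential maximizers at $k$ and $k'$.*

*For every $\gamma\in(1/2,1)$, there is a game with a unique equilibrium whose spread strictly increases in $k$ near $k=0$.*

The conclusion cannot hold for every equilibrium $y'$. Two disjoint pairs of identical players agree at $k=0$, but for $k>0$ they can settle at different points of their segments of equilibria.

## 5 Centralization in organizations

A firm has $n\ge 2$ divisions. Division $i$ produces the quantity $x_i=X(p_i)$ and earns
$$\pi_i(x)=2d_ix_i-x_i^2+2x_i\sum_jg_{ij}x_j .$$
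For $n=2$ and symmetric $G$, this is a rescaling of Dall'Ara's production game. Since $\pi_i-u_i$ does not depend on $x_i$, the equilibrium set is still $\mathcal E$.

Let $\tilde G=G+G^\top$, and define $\tilde\gamma_i$ and $\tilde g(S,T)$ from $\tilde G$ as before. Assume that $\tilde G$ is connected, and that $\gamma_i>0$ and $\tilde\gamma_i<1$ for all $i$. Put $\theta=\sum_id_i\big/\sum_i(1-\tilde\gamma_i)$ and
$$C=\max\left\{\max_{\emptyset\ne S\subsetneq I}\frac{\big|\sum_{i\in S}(d_i-(1-\tilde\gamma_i)\theta)\big|}{\tilde g(S,I\setminus S)},\ \ \max_i\frac{|d_i-(1-\gamma_i)\theta|}{\gamma_i}\right\}.$$

**Proposition 2.** *Expected total profit has a unique maximizer $y^O$.*

*(a) If $k\ge C$, then $y^O$ is an equilibrium, and $y_i^O=(X_0-k-\theta)_+$ for all $i$.*

*(b) Let $G$ be symmetric with a negative second-largest eigenvalue, and let $y^O$ be interior. Then $y^O$ is an equilibrium if and only if $k\ge C$.*

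The first term in $C$ makes a common policy optimal for the firm. The second makes that policy acceptable to each division. Part (a) needs no assumption on the status quo. Part (b) covers all uniform networks and all symmetric networks near them. The case $n=2$ is Dall'Ara's Proposition 4.

The eigenvalue condition cannot be weakened to "nonpositive." Take the cycle 1–2–3–4–1 with weights $g<1/4$, $d=(1,1,-1,-1)$, and large $X_0$. Then $C=1/(2g)$. For $k<C$, the maximizer has expected outcomes $k1+(1-2kg)d$, and it is an equilibrium by Lemma 1.

## Appendix A. Proofs

### A.1 Preliminaries

**Proof of Lemma 1.** Inequality (2) says that the right derivative of (1) is nonpositive. Inequality (3) says that the left derivative is nonnegative. Continuity follows from the maximum theorem.

The right derivative at own action $s$ is $b_i+(Gy)_i-s+2kg_i(\{j:y_j>s\})$. It is nondecreasing in $y$, so $B_i$ is too. It does not increase when $y$ rises by $t1_S$ and $s$ rises by $\max\{1,g_i(S)\}t$, which gives the last claim. ∎

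**Proof of Lemma 2.** Let $\hat y=M(b_++2kG1)$. By (3), every subequilibrium is at most $\hat y$. By (2), $\hat y+tM1$ is a superequilibrium for all $t\ge0$. Also, $0$ is a subequilibrium. Since $B$ is monotone, suprema of subequilibria are subequilibria, and infima of superequilibria are superequilibria. Hence $D(w)$ and $U(w)$ exist.

If $w\le B(w)$ and $u=U(w)$, then $B(u)$ is a superequilibrium above $w$, so $B(u)=u$. Likewise, $B$ fixes the greatest subequilibrium. ∎

In the next two lemmas, $\gamma<1$.

**Lemma A.1.** *Fix $w$, $\prec$, and $J$, and let $u\in\mathbb R^n$ be nondecreasing along $\prec$.*

*(i) If $u\ge0$ and $u_j\ge r_j(u)$ for all $j$, then $D(w)\le u$.*

*(ii) If $u_j\le r_j(u)$ for all $j$, then $U(w)\ge u$.*

*Proof.* (i) Let $y=D(w)$, and suppose $m=\max_i(y_i-u_i)>0$. Let $j$ be the lowest-ranked maximizer. Then $y_j>0$. Also $j\notin J$, since otherwise $u_j\ge w_j\ge y_j$. Every $l\prec j$ has $y_l<u_l+m\le u_j+m=y_j$. So (3) gives
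$$u_j+m=y_j\le b_j+(Gy)_j+2kv_j^\prec\le r_j(u)+\gamma m\le u_j+\gamma m,$$
a contradiction.

(ii) Let $y=U(w)$, and suppose $m=\max_i(u_i-y_i)>0$. Let $j$ be the highest-ranked maximizer. Again $j\notin J$. Every $l\succ j$ has $y_l>u_l-m\ge y_j$. So (2) gives $u_j-m=y_j\ge r_j(u)-\gamma m\ge u_j-\gamma m$, a contradiction. ∎

**Lemma A.2.** *Let $y$ be $D(w)$ or $U(w)$, and let $J=\{j:y_j=w_j\}$. There is a ranking along which $y$ is nondecreasing and such that, for all $j$,*
$$y_j\ge r_j(y)\ \text{ if } y=D(w),\qquad y_j\le r_j(y)\ \text{ if } y=U(w).$$

*Proof.* For $y=D(w)$, build the ranking from the bottom. Let $S$ be the set of unranked players, and let $A$ be the set of minimizers of $y$ on $S$. I claim that some $j\in A$ belongs to $J$ or satisfies
$$y_j\ge b_j+(Gy)_j+2kg_j(S).$$
Suppose not, and let $y'=y+\varepsilon1_A$ for small $\varepsilon>0$. Then $y'\le w$. Each $j\in A$ has $y'_l\ge y'_j$ for all $l\in S$, so she satisfies (3) at $y'$. Each $j\notin A$ has $y'_j\le B_j(y)\le B_j(y')$. So $y'$ is a subequilibrium, contradicting the maximality of $y$. Give the claimed player the lowest free rank, so that $v_j^\prec=g_j(S)$, and repeat.

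For $y=U(w)$, build the ranking from the top, and let $A$ be the set of maximizers of $y$ on $S$. Some $j\in A$ belongs to $J$ or satisfies $y_j\le b_j+(Gy)_j+2kg_j(I\setminus S)$. Otherwise $y-\varepsilon1_A$ is at least $w$ and is a superequilibrium: members of $A$ satisfy (2) because only players outside $S$ can exceed them, and monotonicity of $B$ covers the rest. Give this player the highest free rank, and repeat. ∎

### A.2 Theorem 1 and its consequences

**Proof of Theorem 1.** (a) By Lemma 2, $U\circ D$ maps into $\mathcal E$. It fixes every equilibrium, so its range is $\mathcal E$.

Fix $(\prec,J)$ and define
$$T(y)_i=\max\{r_j(y):j=0\text{ or }j\preceq i\}.$$
This is a monotone contraction of modulus $\gamma$ in the sup norm. Let $u$ be its fixed point. By iterating $T$, we see that $y\le T(y)$ implies $y\le u$, and that $y\ge T(y)$ implies $y\ge u$.

For every downward $\tau$, the vector $c=c^{\prec,J,\tau}(w)$ satisfies $c\le T(c)$, so $c\le u$. Equality holds if $\tau$ selects maximizing rules at $u$. Hence $u=\max_\tau c^{\prec,J,\tau}(w)$.

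Lemma A.1(i) applies to $u$, so $D(w)\le u$. For the pair $(\prec,J)$ of Lemma A.2, we have $D(w)\ge T(D(w))$, so $D(w)\ge u$. This proves the formula for $D$.

The formula for $U$ follows in the same way from $T(y)_i=\min_{j\succeq i}r_j(y)$, Lemma A.1(ii), and Lemma A.2. Finally, $\underline y=U(0)$. If $w$ exceeds $\hat y$ in every entry, then $\overline y=D(w)$ and Lemma A.2 gives $J=\emptyset$.

(b) Each $c^{\prec,J,\tau}(w)$ is linear in $(w,b,k)$, so all the formulas are continuous and piecewise affine. Thus $U\circ D$ is a continuous retraction of the convex set $\mathbb R^n_+$ onto $\mathcal E$.

(c) Let $\Psi(y)$ be the entrywise minimum of the first map $T(y)$ over all $(\prec,J)$. It is a contraction of modulus $\gamma$. To evaluate it, put
$$q_j(S)=\min\{w_j,\ b_j+(Gy)_j+2kg_j(S)\}.$$
Rank players from the bottom, each time choosing from the unranked set $S$ a player who minimizes $q_j(S)$. Anchor her if $q_j(S)=w_j$.

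This choice attains the minimum in every entry. Indeed, take another pair $(\prec',J')$ with rules $r'$, and let $j\preceq i$. Let $j'$ be the $\prec'$-lowest member of $S=\{l:l\succeq j\}$. Then $j'\preceq' i$, and $r'_{j'}(y)\ge q_{j'}(S)\ge q_j(S)=r_j(y)$.

The fixed point of $\Psi$ is therefore at most the fixed point of every $T$, and equals one of them. By (a), it is $D(w)$.

By Cramer's rule, the entries of $D(w)$ are rationals of polynomial length. Iterating $\Psi$ a polynomial multiple of $1/(1-\gamma)$ times gives enough precision to recover them by continued fractions. For $U$, reverse the inequalities and rank from the top by maximizing $\max\{w_j,\ b_j+(Gy)_j+2kg_j(I\setminus S)\}$. ∎

**Proof of Remark 2.** The modified game replaces $Gy$ in (1) by $G(\lambda y+(1-\lambda)w)$ and leaves the kinks unchanged. Denote its objects by $B^\lambda$, $D^\lambda$, and $U^\lambda$.

For $y\le w$ we have $B^\lambda(y)\ge B(y)$, so $D(w)\le D^\lambda(w)\le w$. By continuity, every limit point of $D^\lambda(w)$ is a subequilibrium, so it equals $D(w)$. Similarly, $w\le U^\lambda(w)\le U(w)$, and every limit point of $U^\lambda(w)$ is a superequilibrium. ∎

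**Proof of Corollary 1.** Let $y$ be the solution for a consistent ranking. Lemma A.1(i), with $J=\emptyset$ and large $w$, gives $\overline y\le y$. Lemma A.1(ii), with $w=0$ and $J=\{j:y_j=0\}$, gives $\underline y\ge y$. So the equilibrium is unique. If an equilibrium has no ties between linked players, then any ranking along which it is nondecreasing is consistent, by (4).

Conversely, let $G$ be symmetric and $y=\overline y=\underline y$. Lemma A.2 gives two rankings along which $y$ is nondecreasing, with
$$y\ge b+Gy+2kv^\prec,\qquad y_j\le b_j+(Gy)_j+2kv_j^{\prec'}\quad\text{for } j\in S=\{l:y_l>0\}.$$
The set $S$ is at the top of both rankings. By symmetry, $v^\prec$ and $v^{\prec'}$ both sum to $g(S,S)/2$ over $S$. So the first inequality binds on $S$, and $\prec$ is consistent. ∎

**Proof of Corollary 2.** Rank players by their indices. If $y=Me'$, then $(1+g)y_i=e'_i+g\sum_ly_l$, so $y$ is ordered like $e'$. Lemma A.1 with $J=\emptyset$ gives $M\underline e\le\underline y\le\overline y\le M\overline e$.

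Suppose $\overline e_i=e_j$ with $j\le i$. At $M\overline e$, at least $n-j$ opponents are weakly above $i$, and $b_j\le b_i$. So (3) holds, and $M\overline e\le\overline y$.

Suppose $\underline e_i=e_j$ with $j\ge i$. At $M\underline e$, at most $n-j$ opponents are strictly above $i$, and $b_j\ge b_i$. So (2) holds, and $M\underline e\ge\underline y$.

Finally, $\overline e=\underline e$ if and only if $e$ is nondecreasing. ∎

### A.3 Theorem 2

**Proof of (a).** *Sufficiency.* Order the components so that links point only within a component or to earlier ones. Fix the actions of the earlier components, and consider the game among the players of the next one. The proof of Lemma 2 applies to this game. By Lemma 1, its best response satisfies $B(y+t1)\le B(y)+t1$ for $t\ge0$.

Hence $y+t1$ is a superequilibrium whenever $y$ is one, and $(y-t1)_+$ is a subequilibrium whenever $y$ is one. It follows that $U(w+t1)\le U(w)+t1$ and $D(w+t1)\le D(w)+t1$. Both maps are monotone, so they are nonexpansive. The equilibrium set of this game is the range of $U\circ D$, so it is nonempty and connected.

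The compact set of equilibria of the first $s$ components thus projects onto that of the first $s-1$ components, with connected fibers. A continuous surjection between compact sets with connected fibers and connected image has a connected domain. Induction on $s$ finishes the argument.

*Necessity.* Let $K$ be a component, and let $g_i(K)>1$ for some $i\in K$. Set $b_j=1-g_j(K)$ on $K$. Outside $K$, take $b_j$ so negative that the best response is zero throughout $[0,\hat y]$. This is possible because $\hat y$ depends only on $b_+$. Then $1_K$ is an equilibrium.

Let $y$ be an equilibrium near $1_K$. For $j\in K$, the number $y_j-b_j-(Gy)_j$ is near zero. By (2), $j$ has no link to a player strictly above her. Strong connectivity gives $y=t1_K$, and (2) becomes
$$(t-1)(1-g_j(K))\ge0\quad\text{for all }j\in K.$$
Player $i$ forces $t\le1$. Since $\rho(G)<1$, some $j\in K$ has $g_j(K)<1$, which forces $t\ge1$. So $1_K$ is isolated.

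However, $(1+\varepsilon)1_K$ satisfies (3) on $K$ for small $\varepsilon>0$. So there is a larger equilibrium, and $\mathcal E$ is disconnected. ∎

**Proof of (b).** We may take $\epsilon\in(0,1)$ rational.

*Step 1: players as gates.* Let $k\ge4H$. Suppose that a player's inputs, meaning the actions of those she links to, and her intended output all lie in $[0,H]$. Conditions (2) and (3) show that she can compute the following.

- *A constant $c$.* Give her no links and $b_i=c$.
- *An affine function $c+\sum_j\alpha_jy_j$ with $\alpha_j\ge0$.* Set $g_{ij}=\alpha_j$. Use $b_i=c$ if the output is weakly above all inputs. Use $b_i=c-2k\sum_j\alpha_j$ if it is weakly below all inputs.
- *The $r$-th largest of at most three inputs.* Put weight $1/4$ on each and set $b_i=-(2r-1)k/4$. If $t$ is that value and $\Sigma$ is the sum of the inputs, then (2) and (3) follow from $|t-\Sigma/4|\le k/4$.

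*Step 2: a formula in one real variable.* Take a 3SAT formula in the variables $\xi_2,\dots,\xi_m$, and add the unit clause $\xi_1$. Let $N=2^m$. For $x\in[0,N]$, put
$$s_1=x,\qquad s_{l+1}=|s_l|-2^{m-l}\quad(l<m).$$
Then $|s_l|\le 2^{m-l+1}\le N$. Give the literal $\xi_l$ the value $s_l$, and its negation the value $-s_l$. Let $h(x)$ be the minimum over clauses of the largest value of a literal in the clause. The unit clause gives $h(0)\le0$.

If $h(x)>0$, then the signs of the $s_l$ satisfy the formula. Conversely, given a satisfying assignment, set $s_m=\pm1$ and $s_l=\pm(s_{l+1}+2^{m-l})$, with the signs of the assignment. By induction, $1\le|s_l|\le2^{m-l+1}-1$. So $x=s_1\in[1,N]$ has $h(x)\ge1$.

*Step 3: the network.* Let $L=2N$ and $H=4N$. A distinguished player has the action $y_*=L+x$. An acyclic network of gates computes
$$P_1=L+(1+\epsilon)(y_*-L),\qquad Q_1=L+(1-\epsilon)(y_*-L),$$
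$$P_{l+1}=\max\{P_l,Q_l\}-\epsilon2^{m-l},\qquad Q_{l+1}=\min\{P_l,Q_l\}+\epsilon2^{m-l}.$$
By induction, $P_l=y_*+\epsilon s_l$ and $Q_l=y_*-\epsilon s_l$. Further maxima, minima, and one shift compute
$$F=y_*+\epsilon(h(x)-1).$$
For $x\in[0,N]$, all these values lie in $[0,H]$. The distinguished player is the median gate with inputs $L$, $F$, and $L+N$.

The gate $P_1$ has total weight $1+\epsilon$, and every other player has total weight at most one. Every cycle passes through the distinguished player, and her first-return walks have total weight at most $(1+\epsilon)/4<1$. So $\rho(G)<1$.

Every equilibrium has $y_*\in[L,L+N]$. If $y_*<L$, then (2) gives $y_*\ge k/4\ge H$, a contradiction. If $y_*>L+N$, then the last claim of Lemma 1, applied along the acyclic network, bounds the action of gate $F$ by $H+2y_*$. Then (3) gives $y_*\le-k/4+(3H+2y_*)/4<y_*$, again a contradiction.

Equilibria therefore correspond one-to-one to the solutions of
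$$x=\operatorname{median}\{0,\ x+\epsilon(h(x)-1),\ N\}.$$
Zero is a solution. If the formula is unsatisfiable, then $h\le0$ and there is no other. If it is satisfiable, then Step 2 and the intermediate value theorem give a solution in $[1,N]$. So satisfiability is equivalent both to multiplicity and to $\overline y_*\ge L+1$.

*Step 4: symmetric networks.* Let the game of Step 3 have $n$ players. Put
$$\lambda=\frac1{28n},\qquad \omega=\frac{1-\lambda}{8(n-1)}\ge\frac1{8n},\qquad k=H/\omega\ge 4H.$$
Delete all links. For each ordered pair $(i,j)$ with $i\ne j$, add eight *relays*. Join each of them symmetrically to $j$ with weight $\omega$, and to $i$ with weight $\lambda g_{ij}/8$. Give the relays the intercept $-k\omega$. Give the original player $i$ the intercept $\lambda b_i-2k(1-\lambda)$, which is at most $k$.

Player $i$ now has total weight $1-\lambda+\lambda\gamma_i\le1+\epsilon$. A relay has total weight at most $1/4$. The network is bipartite, so its squared spectral radius is at most $1/2$.

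Take a subequilibrium of the new game. Let $Y$ and $Z$ be the largest actions of original players and of relays. By (3), $Y\le k+2(Z+2k)$ and $Z\le(Y+2k)/4$, so $Y\le12k$. If a relay for $(i,j)$ were strictly above $j$, then (3) would bound her action by
$$-k\omega+\omega y_j+\tfrac{2\lambda}{8}\,14k\le y_j ,$$
which is impossible. So each relay for $(i,j)$ is weakly below $j$. Hence (3), for an original player with $y_i>0$, implies
$$y_i\le\lambda b_i-2k(1-\lambda)+(1-\lambda)(y_i+2k)+\lambda\big[(Gy)_i+2kg_i(\{j:y_j\ge y_i\})\big].$$
This rearranges to (3) for the old game.

Conversely, extend the old greatest equilibrium by giving each relay for $(i,j)$ the action $\overline y_j$. The original players satisfy (3) by the same computation. The relays satisfy it because $\overline y_j\le H=k\omega$. By Lemma 2, the two greatest equilibria agree on the original players. ∎

**Proof of Remark 3.** By Condon's reduction to stopping games, it suffices to solve systems of the following form, with a rational $\delta\in(0,1)$ given in binary. Each $x_i$ is either a constant in $\{0,1\}$, or $\delta^2$ times the maximum, minimum, or mean of two other variables. Such a system has a unique solution, which lies in the unit cube.

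Represent $x_i$ by $y_i=1+x_i$, and let $o_i$ be the corresponding maximum, minimum, or mean of the $y$'s. Use the gates of Step 1, with $H=6$, to compute $a_i=3+\delta o_i$ and then $y_i=1+\delta(a_i-3-\delta)$. A mean is absorbed into the affine gate $a_i$. Then $\gamma<1$.

Near the encoded solution, $a_i$ is strictly above its inputs and $y_i$ is strictly below $a_i$. So the equilibrium conditions there are the gate equations, and the solution is an isolated equilibrium. By Theorem 1(b), it is the only equilibrium. ∎

### A.4 Proposition 1

*Existence of $y'$.* Let $\underline t$ and $\overline t$ be the two bounds in (5). Define
$$u_i=\min\{y_i,\overline t\},\qquad \ell_i=\max\{y_i-2\Delta,\underline t\}.$$
Then $\ell\le u$. At $k'$, each intercept is $b_i-\Delta$.

The profile $u$ is a superequilibrium at $k'$. If $u_i<\overline t$, the same players are strictly above $i$ in $u$ as in $y$. So the right side of (2) is at most $y_i-\Delta+2\Delta\gamma\le u_i$. If $u_i=\overline t$, nobody is strictly above $i$, and the right side is at most $y_i-\Delta\le u_i$.

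The profile $\ell$ is a subequilibrium at $k'$. Let $\ell_i>0$, so that $y_i>0$. If $\ell_i>\underline t$, the same players are weakly above $i$ in $\ell$ as in $y$. So the right side of (3) is at least $y_i-\Delta-2\Delta\gamma\ge\ell_i$. If $\ell_i=\underline t$, everybody is weakly above $i$. The right side is then at least $y_i-\Delta-2\Delta\gamma_i+2\Delta\gamma_i\ge\ell_i$.

By Lemma 2 at $k'$, the profile $y'=U(\ell)$ is an equilibrium between $\ell$ and $u$.

*Potential maximizers.* By the first-order conditions for $V$, the maximizers $y$ and $y'$ satisfy (4), with vectors $v$ and $v'$ given by followerships with $f_{ij}+f_{ji}=1$. So the links inside any set $S$ contribute $g(S,S)/2$ to both $\sum_Sv_i$ and $\sum_Sv_i'$.

Let $m=\max_i(y_i'-y_i)$, and let $S$ be the set of maximizers. For $i\in S$ and $j\notin S$, the inequality $y'_i\le y'_j$ implies $y_i<y_j$. Hence $\sum_Sv'_i\le\sum_Sv_i$. If $m>0$, then subtracting the two versions of (4) and averaging over $S$ gives $m\le-\Delta+\gamma m+2\Delta\gamma<m$. So $y'\le y$. Exchanging roles, a positive $m=\max_i(y_i-y'_i)$ satisfies $m\le\Delta+\gamma m$. So $0\le y-y'\le2\Delta$.

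Let $S$ be the set on which $y'$ attains its maximum $t$, and suppose $t>0$. Then $\sum_Sv'_i=g(S,S)/2\le\sum_Sv_i$. Summing (4) over $S$, and using $y\ge y'$ and symmetry, gives
$$\sum_{i\in S}(1-g_i(S))(y_i-t-\Delta)\ge0 .$$
So $t\le\max_iy_i-\Delta$.

Let $S$ be the set on which $y'$ attains its minimum $t$. We may assume that $y$ is interior, since otherwise $\underline t=0$. Now $\sum_Sv'_i=g(S,S)/2+g(S,I\setminus S)\ge\sum_Sv_i$. Summing (4) and using $y-y'\le2\Delta$ outside $S$ gives the displayed inequality reversed. So $t\ge\min_iy_i-\Delta$.

*Sharpness.* Take a chain $1\to2\to\dots\to m$, a top player who links to player 1, and an isolated bottom player. All links have weight $\gamma$. The network is acyclic, so the equilibrium is unique. Choose $d$ so that, at $k=0$,
$$0<y_{\rm bottom}<y_1<\dots<y_m<y_{\rm top}.$$
This order persists for small $k$. Let $\delta_j=1+dy_j/dk$. By (4), $\delta_{\rm bottom}=\delta_m=0$, $\delta_j=\gamma(1+\delta_{j+1})$ for $j<m$, and $\delta_{\rm top}=\gamma(\delta_1-1)$. So the spread has derivative $\gamma(\gamma+\dots+\gamma^{m-1}-1)$. If $\gamma>1/2$, this is positive for large $m$. ∎

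### A.5 Proposition 2

Put $z=(X_0-k)1-y$. Up to a constant, half of expected total profit is
$$W(z)=d\cdot z-\tfrac12z^\top(\mathbf I-\tilde G)z-\tfrac k2\sum_{i,j}\tilde g_{ij}|z_i-z_j|,\qquad z\le(X_0-k)1 .$$
This function is strongly concave, so it has a unique maximizer. By (4), an interior profile is an equilibrium if and only if
$$d_i-z_i+(Gz)_i=k\sum_jg_{ij}s_{ij}\quad\text{for all }i,\tag{6}$$
for some $s_{ij}\in[-1,1]$ with $s_{ij}=\operatorname{sign}(z_i-z_j)$ whenever $z_i\ne z_j$.

(a) The derivative of $W$ at $t1$ in the direction $e$ is
$$\Lambda_t(e)=\sum_ie_i\big(d_i-(1-\tilde\gamma_i)t\big)-\tfrac k2\sum_{i,j}\tilde g_{ij}|e_i-e_j| .$$
We have $\Lambda_\theta(e)=\int\Lambda_\theta(1_{\{i:e_i>s\}})\,ds$. So $\Lambda_\theta\le0$ in all directions if and only if $k$ is at least the first term in $C$. If $\theta<X_0-k$, then (6) shows that $\theta1$ is an equilibrium if and only if $k$ is at least the second term. This proves (a) in the interior case.

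Suppose instead that $t=X_0-k\le\theta$ and $k\ge C$. The feasible directions at $t1$ have $e\le0$, and for these $\Lambda_t(e)\le\Lambda_\theta(e)\le0$. So the status quo is optimal. It is an equilibrium, because
$$b_i=(1-\gamma_i)t-d_i-\gamma_ik\le(1-\gamma_i)\theta-d_i-\gamma_ik\le0 .$$

(b) Let the interior maximizer $z$ be an equilibrium. It suffices to show that $z$ is constant. Indeed, the directions $\pm1$ then give $z=\theta1$, and the equivalences in (a) give $k\ge C$.

Let $\Gamma=g(I,I)$ and $\nu_S=g(S,I)/\Gamma$. Every nonzero $e$ with $e^\top G1=0$ has $e^\top Ge<0$. Otherwise $G$ would be positive semidefinite on the plane spanned by $e$ and $1$, contrary to the eigenvalue condition. Applying this to $1_S-\nu_S1$ gives
$$g(S,S)\le\Gamma\nu_S^2,\qquad g(S,I\setminus S)\ge\Gamma\nu_S(1-\nu_S).\tag{7}$$

Suppose that $z$ is not constant. Let $A$ and $A'$ range over the classes of players with equal $z_i$. Put $e=z-(\sum_A\nu_Az_A)1$, so that $e\neq 0$ and $e^\top G1=0$. Put $R=\frac12\sum_{i,j}g_{ij}|z_i-z_j|$.

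The function $W$ is differentiable along $e$ at $z$, so optimality gives $e^\top(d-z+2Gz)=2kR$. Multiply (6) by $e_i$, sum over $i$, and subtract the result from this equation. We obtain
$$e^\top Ge=e^\top Gz=kR-k\sum_{i,j:\,z_i=z_j}g_{ij}e_is_{ij}\ \ge\ k\Big(R-\sum_A|e_A|\,g(A,A)\Big).$$
Now use (7) and $|e_A|\le\sum_{A'}\nu_{A'}|z_A-z_{A'}|$. With sums over unordered pairs of distinct classes,
$$\sum_A|e_A|\,g(A,A)\le\Gamma\sum_{\{A,A'\}}\nu_A\nu_{A'}(\nu_A+\nu_{A'})|z_A-z_{A'}|\le\Gamma\sum_{\{A,A'\}}\nu_A\nu_{A'}|z_A-z_{A'}|\le R .$$
The last step integrates the second inequality in (7) over the level sets $S=\{i:z_i>s\}$. Hence $e^\top Ge\ge0$, a contradiction. ∎
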